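\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\MTP}{\mathrm{MTP}_2}

\begin{document}

\title{Uniqueness and the optimal mass range\\ for a mass supercritical NLS with a partial confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $-\Delta u+(x_1^2+x_2^2)u+\la u=u^p$ in $\R^3$, $2<p<5$, has exactly one positive solution up to translations for every $\la>-2$, and that it is nondegenerate. For $7/3<p<5$ this yields the optimal range in the multiplicity theorem of Jeanjean and Song. There is a mass $\mu^*$ such that a positive local minimizer and a positive mountain pass solution exist for every mass below $\mu^*$, a positive solution exists at $\mu^*$, and none exists above. We also prove the conjecture of Jeanjean and Song that their mountain pass solution is orbitally unstable. For $p$ close to $7/3$ there are exactly two positive solutions for every mass below $\mu^*$. The solutions are not radial, and the FKG correlation inequality takes the place of ODE arguments.
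\end{abstract}

{\small\noindent Key Words: NLS equations; Partial confinement; Normalized solutions; Uniqueness; FKG inequality.}

\section{Introduction}

Write $x=(x_1,x_2,x_3)=(y,z)\in\R^2\times\R$ and $V(x)=|y|^2$. This paper determines the masses $\mu>0$ for which the energy
\[
E(u)=\frac12\int_{\R^3}(|\nabla u|^2+V|u|^2)\,dx-\frac1{p+1}\int_{\R^3}|u|^{p+1}dx,\qquad \frac73<p<5,
\]
has positive critical points on
\[
S_\mu:=\{u\in H:\|u\|_2^2=\mu\},\qquad H:=\{u\in H^1(\R^3):|y|u\in L^2(\R^3)\}.
\]
A critical point solves
\begin{equation}\label{eq}
-\Delta u+Vu+\la u=|u|^{p-1}u\quad\text{in }\R^3
\end{equation}
for some $\la\in\R$, and $e^{i\la t}u$ is then a standing wave of
\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi+V\psi-|\psi|^{p-1}\psi .
\end{equation}
For $p=3$ this is the model of an attractive Bose--Einstein condensate in a cigar-shaped trap. The spectrum of $-\Delta+V$ is $[2,\infty)$.

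Solutions are always taken in $H$ and counted up to translations in $z$. We call $u$ \emph{stable} if solutions of \eqref{nls} starting close to $u$ in $H$ are global and remain close to $\{e^{i\theta}u(y,z-z_0):\theta,z_0\in\R\}$, and \emph{unstable} otherwise.

For small $\mu$, a local minimizer was found by Bellazzini, Boussa\"id, Jeanjean and Visciglia \cite{BBJV}, and a second solution by Wei and Wu \cite{WW} and by Song and Hajaiej \cite{SH}. Jeanjean and Song \cite{JS} obtained a ground state and a mountain pass solution in an explicit range. Let $C_{p+1}$ be the best constant in
\begin{equation}\label{GN}
\|u\|_{p+1}^{p+1}\le C_{p+1}\|\nabla u\|_2^{\frac{3p-3}2}\|u\|_2^{\frac{5-p}2},
\end{equation}
and set
\begin{align*}
\mu_1&:=\Big(\frac{3p-7}{6p-6}\Big)^{\frac{3p-7}{2p-2}}\Big(\frac{2p+2}{(3p-3)C_{p+1}}\Big)^{\frac2{p-1}},\\
\nu_\mu&:=\inf\Big\{E(u):u\in S_\mu,\ \|\nabla u\|_2^2=\frac{3p-3}{2p+2}\|u\|_{p+1}^{p+1}\Big\}.
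\end{align*}
The argument of \cite{JS} applies for $0<\mu<\mu_1$, and the mountain pass solution it produces is positive with energy at least $\nu_\mu$. (The constant displayed in the arXiv version of \cite{JS} carries a different power of $2$ and is smaller than $\mu_1$.) Jeanjean and Song conjectured that this solution is unstable throughout their range.

More recently, Chen, Wang, Zhang and Zhong \cite{CWZZ} proved that all positive solutions are symmetric, and listed their uniqueness and nondegeneracy as an open problem. Zhong \cite{Zh} constructed, for general nonlinearities, a connected set of positive solutions covering all $\la>-2$. That paper also settles uniqueness, nondegeneracy and stability for $\la$ near $-2$ and for $\la$ large; for least action solutions see also \cite{SH}. In \cite{Zh}, existence at a given mass is read from the connected set, while nonexistence requires bounds on all positive solutions. As long as other components are not excluded, these two ranges of masses need not meet.

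Our main result closes this gap.

\begin{theorem}\label{thmmain}
Let $7/3<p<5$. There exists $\mu^*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] If $0<\mu<\mu^*$, then $E|_{S_\mu}$ has two positive critical points $u_1,u_2$, where $u_1$ is a local minimizer and
\[
E(u_1)<E(u_2)=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)),
\]
with $\Gamma:=\{\gamma\in C([0,1],S_\mu):\gamma(0)=u_1,\ E(\gamma(1))<0\}$. For almost every such $\mu$, $u_1$ is stable and $u_2$ is unstable.
\item[(ii)] If $\mu=\mu^*$, then $E|_{S_\mu}$ has a positive critical point.
\item[(iii)] If $\mu>\mu^*$, then $E|_{S_\mu}$ has no positive critical point.
\end{itemize}
\end{theorem}

It rests on a classification of the positive solutions, which answers the question of \cite{CWZZ} for \eqref{eq}.

\begin{theorem}\label{thmuniq}
Let $2<p<5$ and $\la>-2$. Up to translations in $z$, \eqref{eq} has exactly one positive solution $\phi_\la$, which we take even in $z$. The operator $-\Delta+V+\la-p\phi_\la^{p-1}$ has Morse index one, and its kernel is spanned by $\partial_z\phi_\la$. The map $\la\mapsto\phi_\la\in H$ is of class $C^2$.
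\end{theorem}

The threshold in Theorem \ref{thmmain} is $\mu^*=\max_{\la>-2}\|\phi_\la\|_2^2$. The next result proves the conjecture of \cite{JS}, with no exceptional masses.

\begin{theorem}\label{thminst}
Let $7/3<p<5$ and $0<\mu<\mu_1$. Then $E|_{S_\mu}$ has at most one positive critical point with energy at least $\nu_\mu$, and such a point is unstable. In particular, the mountain pass solution of \cite{JS} coincides with $u_2$ and is unstable.
\end{theorem}

Near the mass critical exponent we can count the solutions exactly, for all masses.

\begin{theorem}\label{thmexact}
There exists $p_0\in(7/3,5)$ such that, for $7/3<p<p_0$, the number of positive critical points of $E|_{S_\mu}$ is exactly two if $0<\mu<\mu^*$ and exactly one if $\mu=\mu^*$. Moreover, $u_1$ is stable and $u_2$ is unstable for every $0<\mu<\mu^*$.
\end{theorem}

We have not obtained the exact count for all $p$; see Remark \ref{rmkopen}.

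Let us describe the proof of Theorem \ref{thmuniq}. In radial problems, nondegeneracy of a ground state is usually proved by showing that a second radial eigenfunction changes sign once, and then using the identities that come from scaling; see \cite{Kw,CGNT,FL}. Frank and Lenzmann \cite{FL} deduce uniqueness of ground states from this by continuation. We follow their scheme, but oscillation theory is not available here. Instead we show that $u$ is a supermodular function of $(|x_1|,|x_2|,|x_3|)$. It follows that the linearized heat flow preserves total positivity, in the sense of Karlin and Rinott \cite{KR}. A second even eigenfunction can then be chosen so that its quotient by the first one is monotone in each $|x_i|$. The inequality of Fortuin, Kasteleyn and Ginibre \cite{FKG} shows that the corresponding eigenvalue is not zero. This gives uniqueness among solutions of Morse index one.

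To exclude higher index we use the nonlinear heat flow. Near a solution of higher index there are two trajectories on the threshold between decay and blow up. By the same monotonicity, one leads to a solution with a larger maximum and the other to a solution with a smaller maximum. Hence the tallest and the shortest solutions both have index one, and so they coincide.

Section \ref{secprel} develops the order properties. Theorem \ref{thmuniq} is proved in Section \ref{secfreq}, and Theorems \ref{thmmain}, \ref{thminst} and \ref{thmexact} in Section \ref{secmass}.

\section{Preliminaries}\label{secprel}

In Sections \ref{secprel} and \ref{secfreq} we assume $2<p<5$. We set $\cH:=-\Delta+V$ and
\[
q:=p-1,\qquad \de:=\frac32-\frac2q<1,\qquad k:=\frac{q}{p+1}=\frac2{5-2\de}.
\]
Thus $\de>0$ if and only if $p>7/3$. For $\la>-2$, the formula $\|U\|_\la^2:=\int(|\nabla U|^2+(V+\la)|U|^2)$ defines a norm on $H$. The action is $J_\la(U):=E(U)+\frac\la2\|U\|_2^2$. Positive solutions are smooth and tend to zero at infinity, by elliptic regularity. We use the following known results.

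\begin{proposition}\label{propknown}
\begin{itemize}
\item[(i)] \cite[Theorems 1.1 and 1.3]{CWZZ} If $u$ is a positive solution of \eqref{eq}, then $\la>-2$. After a translation in $z$, $u$ depends only on $(|y|,|z|)$, and $\partial_iu<0$ in $\{x_i>0\}$ for $i=1,2,3$.
\item[(ii)] \cite[Theorem 1.2 and Lemma 2.1]{SH} For $\la>-2$, the infimum $\Sigma(\la):=\inf_{U\ne0}\|U\|_\la^2/\|U\|_{p+1}^2$ is attained at a positive solution of \eqref{eq}. Minimizing sequences normalized in $L^{p+1}$ are relatively compact in $H$ up to translations in $z$.
\item[(iii)] \cite{GS} The equation $-\Delta U=U^p$ has no positive classical solution in $\R^3$.
\item[(iv)] \cite{Kw}, \cite[Lemma 2.1]{CGNT} Up to translations, $-\Delta Q+Q=Q^p$ has a unique positive solution $Q\in H^1(\R^3)$. It is radial, and the kernel of $-\Delta+1-pQ^q$ is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$.
\end{itemize}
\end{proposition}

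A function is called \emph{even} if it is even in each of the three variables. The corresponding subspaces are denoted by $L^2_e$ and $H_e$. We identify even functions with functions on the octant $\R^3_+=[0,\infty)^3$, ordered coordinatewise. The words \emph{increasing} and \emph{decreasing} refer to this order and are meant in the weak sense.

Let $\cP_\la$ be the set of even positive solutions of \eqref{eq}. For $u\in\cP_\la$ put
\[
L:=\cH+\la-pu^q,\qquad L_-:=\cH+\la-u^q .
\]
Both operators have essential spectrum $[\la+2,\infty)$. By Agmon and elliptic estimates, $u$ and its derivatives up to order three decay exponentially. Since $L_-u=0$, the bottom of the spectrum of $L_-$ is the simple isolated eigenvalue $0$. Direct computation gives
\begin{equation}\label{Lid}
Lu=-qu^p,\qquad L\partial_iu=-u\,\partial_iV,\qquad L\Big(x\cdot\nabla u+\frac2qu\Big)=-2(\la+2V)u .
\end{equation}

For $U\in H$ we write
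\[
K_y=\|\nabla_yU\|_2^2,\qquad K_z=\|\partial_zU\|_2^2,\qquad I=\int V|U|^2,\qquad A=\frac k2\int|U|^{p+1}.
\]
The dilations $U_s=e^{(\alpha+\beta/2)s}U(e^{\alpha s}y,e^{\beta s}z)$ preserve the mass, and
\begin{equation}\label{dil}
E(U_s)=\frac12\big(K_ye^{2\alpha s}+Ie^{-2\alpha s}+K_ze^{2\beta s}\big)-\frac2qAe^{q(\alpha+\beta/2)s}.
\end{equation}
For a solution $u$, differentiating at $s=0$ and testing \eqref{eq} with $u$ give
\begin{equation}\label{poho}
K_z=A,\quad K_y=I+2A,\quad \la\|u\|_2^2+2I=2(1-\de)A,\quad E(u)=I+\de A,\quad J_\la(u)=A .
\end{equation}

\begin{lemma}\label{lemodd}
Let $u\in\cP_\la$.
\begin{itemize}
\item[(i)] If $\varphi\in H$ vanishes on a plane $\{x_i=0\}$, then $\langle L\varphi,\varphi\rangle\ge0$. If $\varphi$ is odd in some $x_i$ and $L\varphi=0$, then $\varphi$ is a multiple of $\partial_3u$.
\item[(ii)] For every $\rho>0$ there is $c>0$ such that $-\partial_iu\ge cx_i$ and $\partial_{ij}u\ge cx_ix_j$ in $\R^3_+\cap B_\rho$, for all $i\ne j$.
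\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{Lid} and integration by parts,
\[
\langle L\varphi,\varphi\rangle\ge\int(\partial_iu)^2\Big|\nabla\frac{\varphi}{\partial_iu}\Big|^2+\int\frac{u|\partial_iV|}{|\partial_iu|}\varphi^2 .
\]
This holds with equality for $\varphi\in C_c^\infty(\{x_i\ne0\})$, and in general by density and Fatou's lemma. Both assertions follow.

(ii) By Hopf's lemma, the smooth function $-\partial_iu/x_i$ is positive in all of $\R^3$. For $i\neq j$, in the wedge $\{x_i>0,\ x_j>0\}$ we have
\[
L\partial_{ij}u=F:=pqu^{q-1}\partial_iu\,\partial_ju-\partial_iV\partial_ju-\partial_jV\partial_iu>0,
\]
and $\partial_{ij}u$ vanishes on the boundary. Let $\varphi\ge0$ be the negative part of $\partial_{ij}u$ in the wedge, extended by zero. Then $0\le\langle L\varphi,\varphi\rangle=-\int F\varphi$, so $\varphi=0$.

Hence the smooth even function $Z=\partial_{ij}u/(x_ix_j)$ is nonnegative. It satisfies
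\[
LZ-\frac2{x_i}\partial_iZ-\frac2{x_j}\partial_jZ=\frac F{x_ix_j}>0\quad\text{in }\R^3,
\]
where $x_i^{-1}\partial_iZ$ equals $\partial_{ii}Z$ on $\{x_i=0\}$, and likewise for $j$. At a zero of $Z$ the left side would be nonpositive. Thus $Z>0$ everywhere.
\end{proof}

Let $\cK$ be the set of bounded, continuous, nonnegative, even functions $f$ which are decreasing and \emph{supermodular}:
\[
f(x\vee x')+f(x\wedge x')\ge f(x)+f(x'),\qquad x,x'\in\R^3_+ .
\]
Here $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Supermodularity can be checked on each pair of variables separately. For smooth $f$ it means $\partial_{ij}f\ge0$ for $i\ne j$. By Lemma \ref{lemodd}, $\cP_\la\subset\cK$.

\begin{lemma}\label{lemK}
$\cK$ is a convex cone, closed under uniform limits. It is invariant under $f\mapsto f^s$ for $s\ge1$, and under $e^{-t\cH}$ for $t>0$.
\end{lemma}

\begin{proof}
The first assertion is clear. Powers preserve $\cK$ because $f(x\wedge x')\ge\max\{f(x),f(x')\}$ and $r\mapsto r^s$ is increasing and convex.

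The operator $e^{-t\cH}$ is a product of three one-dimensional operators. By Mehler's formula, each is a composition of multiplications and convolutions by centered Gaussians. Hence each preserves nonnegative, even, decreasing functions of its variable. Consider the operator acting on $x_l$, and let $i\ne l$. The decrement of $f\in\cK$ between two values of $x_i$ is nonnegative and decreasing in the other two variables, and the operator preserves this property. Every pair of indices contains some $i\neq l$, so supermodularity is preserved.
\end{proof}

A function $f\ge0$ on $\R^n_+$ is called $\MTP$ if $f(x\vee x')f(x\wedge x')\ge f(x)f(x')$ for all $x,x'$. We need two classical facts \cite{FKG,KR}.
\begin{itemize}
\item[(F1)] Products of $\MTP$ functions are $\MTP$, and so are their integrals over some of the variables.
\item[(F2)] (FKG inequality) With respect to an $\MTP$ probability density, $\operatorname{Cov}(\psi_1,\psi_2)\ge0$ whenever $\psi_1,\psi_2$ are increasing and $\psi_1,\psi_2,\psi_1\psi_2$ are integrable.
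\end{itemize}
Monotonicity and the $\MTP$ property pass to continuous $L^2$ limits, by almost everywhere convergence of a subsequence.

\begin{proposition}\label{propflow}
Let $t\mapsto P(t)\in\cK$ be continuous in the uniform norm, and let $\cU(t)$ be the solution operator of $\partial_t\varphi+(\cH+\la-P(t))\varphi=0$. Let $f\in L^2_e\setminus\{0\}$ be continuous and $\MTP$, and let $\psi$ be even and increasing with $f\psi\in L^2$. Then, for $t>0$, $\cU(t)f$ is positive and $\MTP$, and $\cU(t)(f\psi)/\cU(t)f$ is increasing.
\end{proposition}

\begin{proof}
On even functions, $e^{-t\cH}$ has a kernel on $\R^3_+\times\R^3_+$ of the form
\[
G(x,x')=\prod_{i=1}^3\alpha_i(x_i)\alpha_i(x_i')\cosh(\beta_ix_ix_i'),\qquad \alpha_i>0,\quad \beta_i>0 .
\]
Since $\partial_r\partial_{r'}\log\cosh(\beta rr')\ge0$ for $r,r'\ge0$, $G$ is $\MTP$ in its six variables. So $e^{-t\cH}f$ is $\MTP$ by (F1). If $x\le\tilde x$, then $G(\tilde x,\cdot)/G(x,\cdot)$ is increasing. Apply (F2) to this quotient and to $\psi$, with density proportional to $G(x,\cdot)f$. The result is
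\[
\frac{\int G(\tilde x,\cdot)f\psi}{\int G(\tilde x,\cdot)f}\ge\frac{\int G(x,\cdot)f\psi}{\int G(x,\cdot)f},
\]
which settles the case $P=0$.

For $P\in\cK$ and $s>0$ the function $e^{sP}$ is $\MTP$, and multiplication by it does not change quotients. The Trotter formula therefore gives the result for $P$ independent of $t$, and then for piecewise constant $P$. The general case follows by uniform approximation of $P$, since the solutions converge in $L^2$.
\end{proof}

For $u\in\cP_\la$, let $e_1<0$ be the first eigenvalue of $L$ and $\chi>0$ its eigenfunction, which is even. Let $e_2=e_2(u)$ be the bottom of the spectrum of $L$ on $L^2_e\cap\{\chi\}^\perp$. We also set
\[
T_t\psi:=u^{-1}e^{-tL_-}(u\psi),\qquad R:=\frac{I}{\|u\|_2^2},\qquad g:=\int_0^\infty T_t(V-R)\,dt .
\]
Since $(V-R)u\perp u$, the integral defining $ug$ converges in $L^2$, and
\begin{equation}\label{gid}
L_-(ug)=(V-R)u,\qquad\int u^2g=0 .
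\end{equation}

\begin{lemma}\label{lemmono}
Let $u\in\cP_\la$.
\begin{itemize}
\item[(i)] $u$ and $\chi$ are $\MTP$, $T_t$ preserves monotonicity, and $g$ and $u/\chi$ are increasing.
\item[(ii)] If $e_2\le0$, there is $w\in H_e\setminus\{0\}$ such that $Lw=e_2w$ and $w/\chi$ is decreasing.
\item[(iii)] Let $w\in L^2_e$ be continuous, with $w/\chi$ decreasing and $\int u^pw=0$. Then $\int u^pwg\le0$. If $w\ne0$, then also $\int uw<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $u^q\in\cK$, Proposition \ref{propflow} applies to $e^{-tL_-}$ and $e^{-tL}$. Up to positive factors, $u$ and $\chi$ are the limits as $t\to\infty$ of $e^{-tL_-}e^{-|x|^2}$ and $e^{-t(L-e_1)}e^{-|x|^2}$. Hence they are $\MTP$. Taking $f=u$ in Proposition \ref{propflow} gives the claims on $T_t$ and $g$.

The cone $\{u\psi\in L^2_e:\psi\ge0\text{ decreasing}\}$ is preserved by $e^{-sL_-}$ and by multiplication by $e^{squ^q}$. By the Trotter formula it is preserved by $e^{-tL}$. It contains $u$, so it contains $\lim_{t\to\infty}e^{-t(L-e_1)}u$, which is a positive multiple of $\chi$.

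(ii) The number $e_2$ lies below the essential spectrum, so it is an isolated eigenvalue. Indicator functions $\psi$ of centered boxes are decreasing, and the products $\chi\psi$ span a dense subspace of $L^2_e$. Choose one whose projection $w$ on the eigenspace of $e_2$ is not zero, and choose $c\in\R$ with $\chi(\psi-c)\perp\chi$. Then $e^{-t(L-e_2)}(\chi(\psi-c))\to w$, and Proposition \ref{propflow} with $f=\chi$ shows that $w/\chi$ is decreasing.

(iii) We use (F2) with density proportional to $u^p\chi$, for which $w/\chi$ has mean zero. This gives $\int u^pw\psi\le0$ for every increasing $\psi$ with $u^p\psi\in L^2$. The choice $\psi=g$ gives the first inequality, and $\psi=u^{-q}$ gives $\int uw\le0$.

The partial derivatives of $u^{-q}$ are positive in the open octant. So $u^{-q}\pm\varepsilon\zeta$ is increasing for every $\zeta\in C_c^\infty((0,\infty)^3)$ and small $\varepsilon$. If $\int uw=0$, it follows that $\int u^pw\zeta=0$ for all such $\zeta$, that is, $w=0$.
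\end{proof}

\section{Problems with a fixed frequency}\label{secfreq}

\subsection{A nondegeneracy result}

\begin{proposition}\label{propnondeg}
For every $u\in\cP_\la$ we have $e_2(u)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $e_2=0$, and let $w$ be given by Lemma \ref{lemmono}(ii). By \eqref{Lid}, $\int u^pw=0$ and $\int(\la+2V)uw=0$. Since $L_-w=qu^qw$, \eqref{gid} gives $\int(V-R)uw=q\int u^pwg$. Therefore
\[
0=\int(\la+2V)uw=(\la+2R)\int uw+2q\int u^pwg .
\]
By \eqref{poho} and $\de<1$ we have $\la+2R>0$. The right side is then negative by Lemma \ref{lemmono}(iii), a contradiction.
\end{proof}

\subsection{A compactness result}

For $\la>0$ and $u\in\cP_\la$, the function $\hat u:=\la^{-1/q}u(\cdot/\sqrt\la)$ solves
\begin{equation}\label{resc}
-\Delta\hat u+\omega V\hat u+\hat u=\hat u^p,\qquad\omega=\la^{-2}.
\end{equation}
For fixed $p$, results like the next two lemmas appear in \cite{SH,Zh}. We give short proofs, since $p$ will vary in Subsection \ref{subexact}.

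\begin{lemma}\label{lemcomp}
Let $p_n\to p\in(2,5)$, and let $u_n\in\cP_{\la_n}$ for the exponent $p_n$.
\begin{itemize}
\item[(i)] If $\la_n\to\la>-2$, a subsequence converges in $H\cap L^\infty$ to an element of $\cP_\la$.
\item[(ii)] If $\la_n\to\infty$, then $\hat u_n\to Q$ in $H^1\cap L^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_n=u_n$ in case (i) and $U_n=\hat u_n$ in case (ii), and let $q_n=p_n-1$. The maximum of $U_n$ is $U_n(0)$. It is bounded, since otherwise blowing up at the origin would contradict Proposition \ref{propknown}(iii).

If $|x_0|=\rho$, the ball $B_{\rho/2}(x_0)$ misses one of the coordinate planes. Let $0\le\zeta\le1$ be supported in this ball, equal to $1$ on $B_{\rho/4}(x_0)$, with $|\nabla\zeta|\le C/\rho$. Lemma \ref{lemodd}(i), rescaled in case (ii) and applied to $U_n\zeta^3$, gives
\[
q_n\int U_n^{p_n+1}\zeta^6\le9\int U_n^2\zeta^4|\nabla\zeta|^2 .
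\]
By H\"older's inequality, $\int U_n^{p_n+1}\zeta^6\le C\rho^{1-4/q_n}$. Covering dyadic annuli with such balls, we obtain
\[
\int_{|x|>\rho}U_n^{p_n+1}\le C\rho^{1-4/q_n}.
\]
The right side tends to zero as $\rho\to\infty$, uniformly in $n$. Since $-\Delta U_n\le CU_n$, the local estimate for subsolutions shows that also $U_n(x)\to0$ as $|x|\to\infty$, uniformly in $n$.

Testing the equation with $U_n$ shows that $U_n$ is bounded in $H$ in case (i), and in $H^1$ in case (ii). With the Sobolev inequality, it also shows that $\int U_n^{p_n+1}\ge c>0$. Thus a subsequence converges weakly and uniformly to an even positive solution $U$ of the limit equation, and $\int U_n^{p_n+1}\to\int U^{p+1}$. By the equations the norms converge, so the convergence is strong. In case (ii), $U=Q$.
\end{proof}

\begin{lemma}\label{leminv}
Let $\omega_n\to0^+$, let $P_n$ be even with $P_n\to pQ^q$ uniformly, and set $\hat L_n=-\Delta+\omega_nV+1-P_n$. Then there is $C$ such that, for $n$ large, $\|\varphi\|_{H^1}\le C\|\hat L_n\varphi\|_2$ for all $\varphi\in H_e$ with $\hat L_n\varphi\in L^2$.
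\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $\varphi_n$ with $\|\varphi_n\|_{H^1}=1$ and $\|\hat L_n\varphi_n\|_2\to0$. Any weak limit is an even element of the kernel of $-\Delta+1-pQ^q$, hence zero. Then $1\le\int P_n\varphi_n^2+o(1)\to0$, which is absurd.
\end{proof}

\begin{proposition}\label{propindexone}
For each $\la>-2$ there is at most one $u\in\cP_\la$ with $e_2(u)>0$.
\end{proposition}

\begin{proof}
Let $N(\la)$ be the number of such solutions. At each of them $L:H_e\to H_e^*$ is invertible. So the implicit function theorem applies in $H_e$ to the equation $(\cH+\la)u=u_+^p$, whose nonzero even solutions form $\cP_\la$.

By the min-max principle, $e_2$ is continuous in $(\la,u)\in\R\times L^\infty$. By Proposition \ref{propnondeg} and Lemma \ref{lemcomp}(i), the condition $e_2>0$ is then both open and closed in the set of pairs $(\la,u)$ with $u\in\cP_\la$. Using Lemma \ref{lemcomp}(i) again, we see that $N$ is finite and locally constant. Hence it is constant.

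Suppose that $\la_n\to\infty$ and $u_n,u_n'\in\cP_{\la_n}$. Then $\hat L_n(\hat u_n-\hat u_n')=0$, with $P_n=p\int_0^1(s\hat u_n+(1-s)\hat u_n')^qds$. Lemmas \ref{lemcomp}(ii) and \ref{leminv} give $u_n=u_n'$ for $n$ large. Thus $N\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmuniq}}

Two distinct elements $u,\tilde u$ of $\cP_\la$ are never ordered, because $\int u\tilde u(u^q-\tilde u^q)=0$.

\begin{proposition}\label{propheat}
If $u\in\cP_\la$ and $e_2(u)<0$, there exist $u^-,u^+\in\cP_\la$ with $u^-(0)<u(0)<u^+(0)$.
\end{proposition}

\begin{proof}
We use the flow
\begin{equation}\label{heat}
\partial_tv+(\cH+\la)v=v^p,\qquad v(0)\in\cK\cap H\cap C_0(\R^3).
\end{equation}
By Picard iteration in Duhamel's formula, it is locally well posed in $H\cap C_0$, and a solution exists as long as it is bounded. By Lemma \ref{lemK} the iterates stay in $\cK$, so $v(t)\in\cK$. Moreover, $\frac d{dt}J_\la(v)=-\|\partial_tv\|_2^2$.

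\medskip\noindent
{\bf Step 1:} If $J_\la(v(t))$ is bounded below on the maximal interval, then $v$ is global, and $v(t_n)\to v_\infty\in\cP_\la\cup\{0\}$ in $H$ for some $t_n\to\infty$.

We have $\iint|\partial_tv|^2<\infty$, and we use the argument of Giga \cite{Gi}. If $v$ is unbounded, choose $t_n$ with $N_n:=v(t_n,0)=\max_{t\le t_n}\|v(t)\|_\infty\to\infty$, and set
\[
v_n(s,x)=N_n^{-1}v(t_n+N_n^{-q}s,N_n^{-q/2}x),\qquad -1<s\le0 .
\]
By parabolic estimates, a subsequence converges locally to a nonnegative solution of $\partial_sU-\Delta U=U^p$ with $U(0,0)=1$. Since $\iint|\partial_sv_n|^2\le CN_n^{q/2-2}\to0$, this solution is stationary. That contradicts Proposition \ref{propknown}(iii). So $v$ is bounded and global.

Now choose $t_n\to\infty$ with $\|\partial_tv(t_n)\|_2\to0$. Then $v(t_n)$ is a Palais--Smale sequence for $J_\la$, hence bounded in $H$. Its tails in $L^{p+1}$ are uniformly small. In the $y$ directions this follows from the bound on $\int Vv^2$. In the $z$ direction, monotonicity gives $\int_{\Omega_j}v^2\le C/j$ on the slabs $\Omega_j=\{j<z<j+1\}$, and
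\[
\sum_{j\ge j_0}\int_{\Omega_j}v^{p+1}\le C\|v\|_{H^1}^2\sup_{j\ge j_0}\|v\|_{L^{p+1}(\Omega_j)}^q .
\]
So a subsequence converges in $L^{p+1}$, and then in $H$.

\medskip\noindent
{\bf Step 2:} Choice of the initial data.

Let $w$ be given by Lemma \ref{lemmono}(ii), and set $\psi=w/\chi$. Let $f=\chi\prod_i\zeta(x_i/\rho)$, where $0\le\zeta\in C_c^\infty(\R)$ is even and equals $1$ near $0$. Then $f$ is $\MTP$. The form of $L$ is negative definite on the span of $\chi$ and $w$. For $\rho$ large, the same holds on the two-dimensional span of $f$ and $f\psi$.

Fix a sign $\sigma\in\{+,-\}$. Let $v^\theta$ solve \eqref{heat} with
\[
v^\theta(0)=u+\varepsilon f(\cos\theta+\sigma\psi\sin\theta),\qquad\theta\in[0,\pi].
\]
An even function $\varphi\in C_c^\infty$ satisfies $|\partial_i\varphi|\le C|x_i|$ and $|\partial_{ij}\varphi|\le C|x_ix_j|$ for $i\ne j$. By Lemma \ref{lemodd}(ii) and Taylor's formula, we can therefore fix $\varepsilon>0$ so small that $v^\theta(0)\in\cK$ and $J_\la(v^\theta(0))<J_\la(u)$ for all $\theta$. In particular, no limit given by Step 1 equals $u$.

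\medskip\noindent
{\bf Step 3:} Choice of $\theta$.

Take $r>0$ such that $J_\la(U)\ge\frac14\|U\|_\la^2$ for $\|U\|_\la\le r$. The set $\mathcal W=\{\|U\|_\la<r,\ J_\la(U)<r^2/4\}$ is an open neighborhood of $0$ which no trajectory can leave, and $J_\la\geq0$ on it. Let $\Theta_0$ be the set of $\theta$ for which $v^\theta$ enters $\mathcal W$. Let $\Theta_1$ be the set of $\theta$ for which $J_\la(v^\theta)$ becomes negative. These sets are disjoint and open in $[0,\pi]$.

By comparison, $v^0\ge u$. If $0\notin\Theta_1$, Step 1 would give a solution above $u$ and distinct from it. Thus $0\in\Theta_1$. Similarly $0\le v^\pi\le u$, so $J_\la(v^\pi)$ is bounded below and the limit in Step 1 must be $0$. Thus $\pi\in\Theta_0$.

By connectedness, some $\theta$ lies in neither set. For $v=v^\theta$, Step 1 gives $v(t_n)\to u^\sigma\in\cP_\la\setminus\{u\}$.

\medskip\noindent
{\bf Step 4:} Conclusion.

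The function $D(t)=\sigma(v(t)-u)$ solves the linear equation of Proposition \ref{propflow} with
\[
P(t)=p\int_0^1(sv(t)+(1-s)u)^qds\in\cK .
\]
Since $D(0)$ is $f$ times a decreasing function, $D(t)/\cU(t)f$ is decreasing. Hence there are no points $x\le x'$ in $\R^3_+$ with $D(t,x)<0<D(t,x')$. This property passes to the continuous limit $D_\infty=\sigma(u^\sigma-u)$.

As $u^\sigma$ and $u$ are not ordered, $D_\infty(x')>0$ at some point $x'$ of the open octant. Then $D_\infty$ is nonnegative and not identically zero in the box $\prod_i(-x_i',x_i')$, where it solves a linear elliptic equation. The strong maximum principle gives $D_\infty(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmuniq}]
By Proposition \ref{propknown} and Lemma \ref{lemcomp}, every positive solution is a translate of an element of $\cP_\la$, and $\cP_\la$ is nonempty and compact in $L^\infty$. Take a maximizer and a minimizer of $u\mapsto u(0)$ on $\cP_\la$. Both satisfy $e_2>0$, by Propositions \ref{propheat} and \ref{propnondeg}. By Proposition \ref{propindexone} they coincide.

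So $u(0)$ is constant on $\cP_\la$. Every element is then a maximizer and has $e_2>0$, and $\cP_\la$ is a single point $\phi_\la$. The statements on the index and the kernel follow from $e_1<0<e_2$ and Lemma \ref{lemodd}(i), by decomposing $L^2$ according to parity. Finally, $u\mapsto u_+^p$ is $C^2$ from $H$ to $H^*$ since $p>2$. The curve is therefore $C^2$ by the implicit function theorem.
\end{proof}

\section{Problems with a fixed mass}\label{secmass}

From now on $7/3<p<5$, that is, $0<\de<1$. We set
\[
M(\la):=\|\phi_\la\|_2^2,\qquad d(\la):=J_\la(\phi_\la)=A(\phi_\la)=\frac k2\Sigma(\la)^{1/k},\qquad h_\mu(\la):=d(\la)-\frac{\la\mu}2 .
\]
The last expression for $d$ follows from Proposition \ref{propknown}(ii) and uniqueness. We have $d'=M/2$ and $h_\mu'=(M-\mu)/2$. So the positive critical points of $E|_{S_\mu}$ are exactly the $\phi_\la$ with $h_\mu'(\la)=0$, and for these $E(\phi_\la)=h_\mu(\la)$.

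\subsection{Proof of Theorem \ref{thmmain}}

Testing $\Sigma(\la)$ with $e^{-|y|^2/2-(\la+2)z^2}$ gives $d(\la)\le C(\la+2)^{2-\de}$. For $\la\ge1$, testing with $e^{-\la|x|^2}$ gives $d(\la)\le C\la^{1-\de}$, while dropping $V$ and rescaling gives $d(\la)\ge c\la^{1-\de}$. Since $(\la+2)M\le\|\phi_\la\|_\la^2=2d/k$, we obtain
\begin{equation}\label{Mlim}
M(\la)\to0\quad\text{as }\la\to-2\text{ and as }\la\to\infty .
\end{equation}

Moreover, $d$ is an increasing bijection from $(-2,\infty)$ onto $(0,\infty)$. Following an idea of Shatah \cite{Sh}, we assign to a real or complex valued $U\in S_\mu$ the frequency $\ell(U):=d^{-1}(A(U))$. With $\ell=\ell(U)$ we have $\|U\|_{p+1}=\|\phi_\ell\|_{p+1}$, hence $J_\ell(U)\ge J_\ell(\phi_\ell)$. That is,
\begin{equation}\label{lower}
E(U)\ge h_\mu(\ell(U))\qquad\text{for all }U\in S_\mu .
\end{equation}

\begin{lemma}\label{lemstab}
The solution $\phi_\la$ is stable if $M'(\la)>0$, and unstable if $M'(\la)<0$.
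\end{lemma}

\begin{proof}
Equation \eqref{nls} is locally well posed in $H$, with an existence time depending only on the norm of the data, and it conserves mass and energy; see \cite{ACS,BBJV}.

Let $M'(\la)>0$ and $\mu=M(\la)$, so that $\la$ is a strict local minimum of $h_\mu$. Let $\psi_n$ be solutions with $\psi_n(0)\to\phi_\la$. By \eqref{lower}, the conservation laws and continuity in $t$, we get $\sup_t|\ell(\psi_n(t))-\la|\to0$. So $\psi_n$ is global for $n$ large, and $\psi_n(t_n)$ is minimizing for $\Sigma(\la)$ for any times $t_n$. The same is true of $|\psi_n(t_n)|$, which therefore converges to $\phi_\la$ after translations. A subsequence of the translated $\psi_n(t_n)$ then converges in $H$ to a minimizer of modulus $\phi_\la$. Such a minimizer has constant phase, which proves stability.

Let $M'(\la)<0$, and restrict the flow to even functions. The Hessian of $J_\la$ at $\phi_\la$ acts as $L$ on real parts and as $L_-$ on imaginary parts. It has one simple negative eigenvalue, its kernel is spanned by $i\phi_\la$, and the rest of its spectrum is positive and bounded away from zero. Under these conditions, $d''(\la)<0$ implies that the orbit $\{e^{i\theta}\phi_\la\}$ is unstable \cite[Theorem 2]{GSS}.

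Allowing translations does not restore stability. Indeed, an even function close to $e^{i\theta}\phi_\la(y,z-z_0)$ is also close to $e^{i\theta}\phi_\la(y,z+z_0)$, and this forces $z_0$ to be small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By \eqref{Mlim}, $M$ attains its maximum $\mu^*$ at some $\la^*$. Assertions (ii) and (iii) follow from Theorem \ref{thmuniq} and Proposition \ref{propknown}(i).

Let $0<\mu<\mu^*$. Then $h_\mu'<0$ near $-2$, $h_\mu'(\la^*)>0$, and $h_\mu(\la)\to-\infty$ as $\la\to\infty$. Let $\la_1$ minimize $h_\mu$ on $(-2,\la^*]$, and let $\la_2$ maximize $h_\mu$ on $[\la_1,\infty)$. We have $\la_1<\la^*$ and $h_\mu(\la_2)\ge h_\mu(\la^*)>h_\mu(\la_1)$. Both points are therefore interior, and $u_i:=\phi_{\la_i}\in S_\mu$, with $E(u_1)<E(u_2)$. By \eqref{lower}, $u_1$ minimizes $E$ on the open subset $\{\ell<\la^*\}$ of $S_\mu$.

The minimum of $h_\mu$ on $(-2,\la_2]$ is a critical value of $E|_{S_\mu}$, so it is positive by \eqref{poho}. By \eqref{lower}, $E(U)<0$ then implies $\ell(U)>\la_2$. Thus every $\gamma\in\Gamma$ meets $\{\ell=\la_2\}$, where $E\ge h_\mu(\la_2)$.

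Conversely, $J_\la(s\phi_\la)\le d(\la)$ for all $s>0$. So along the path $\la\mapsto(\mu/M(\la))^{1/2}\phi_\la$, $\la\ge\la_1$, the energy is at most $h_\mu(\la)$. This path starts at $u_1$, reaches $\{E<0\}$, and stays at or below the level $h_\mu(\la_2)$. Hence $E(u_2)$ is the mountain pass level.

By Sard's theorem, almost every $\mu$ is a regular value of $M$. For such $\mu$ we have $M'(\la_1)>0>M'(\la_2)$, and Lemma \ref{lemstab} applies.
\end{proof}

\subsection{Estimates on the slope of the mass}

We now regard $R=I/M$ and $a:=A/M$, evaluated at $\phi_\la$, as functions of $\la$. The identities \eqref{poho} and Heisenberg's inequality $\|U\|_2^4\le K_yI$ give
\begin{equation}\label{Ra}
\la+2R=2(1-\de)a,\qquad 1\le R(R+2a).
\end{equation}
Differentiating the first relation, with $a=d/M$ and $d'=M/2$, we find
\begin{equation}\label{slope}
(\la+2R)\frac{M'}M=-2R'-\de .
\end{equation}

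\begin{lemma}\label{lemR}
For all $\la>-2$ we have $R<1$ and $R'\le-\frac k2R^2$. Consequently
\begin{equation}\label{abound}
(1-\de)a\le(1-R)\Big(\frac1{kR}-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\phi_\la$. Denote by $\EE$ and $\tilde\EE$ the means with respect to the probability densities proportional to $u^2$ and $u^{p+1}$.

\medskip\noindent
{\bf Step 1:} $R<1$ and $\tilde\EE V\le(1-k)R$.

The function $\varphi_i=x_iu+R\,\partial_iu$ is odd in $x_i$. By Lemma \ref{lemodd}(i) and \eqref{Lid},
\[
0\le\sum_{i=1}^2\langle L\varphi_i,\varphi_i\rangle=\Big(2M-q\int Vu^{p+1}\Big)-4RI+2R^2M .
\]
This reads $(p+1)a\,\tilde\EE V\le1-R^2$, so $R<1$. By \eqref{Ra}, $1-R^2\le2aR$, and $\frac2{p+1}=1-k$.

\medskip\noindent
{\bf Step 2:} $\tilde\EE g\le-\frac k4R^2$.

Let $b=-\partial_1u/(x_1u)=-\partial_2u/(x_2u)$. Since $u$ is $\MTP$, the first expression is decreasing in $x_2,x_3$ and the second in $x_1,x_3$. So $b$ is decreasing. For $i=1,2$ we have $\EE[x_i^2b]=1/2$ and $\EE[x_i^2]=R/2$. The function $\psi_t=T_tu^q/\EE[u^q]$ is also decreasing, and $\EE\psi_t=1$. Applying (F2) with density proportional to $x_i^2u^2$, and summing over $i=1,2$, gives
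\[
\EE[Vb\,\psi_t]\ge R^{-1}\EE[V\psi_t].
\]
Set $r(t):=\tilde\EE[T_tV]=\EE[V\psi_t]$. Since $L_-(Vu)=4(Vb-1)u$, we get
\[
r'(t)=4-4\EE[Vb\,\psi_t]\le\frac4R\big(R-r(t)\big).
\]
By Step 1, $R-r(t)\ge kRe^{-4t/R}$. It remains to integrate over $t\in(0,\infty)$.

\medskip\noindent
{\bf Step 3:} Conclusion.

The derivative $\dot u=\partial_\la\phi_\la$ solves $L\dot u=-u$, so $q\int u^p\dot u=M$ by \eqref{Lid}. Choose $c$ with $u-c\chi\perp\chi$. As $e_2>0$,
\[
\dot u=-\frac c{e_1}\chi-\int_0^\infty e^{-tL}(u-c\chi)\,dt .
\]
Since $u/\chi$ is increasing, $\dot u/\chi$ is decreasing by Proposition \ref{propflow}. Therefore Lemma \ref{lemmono}(iii) applies to $w=\dot u-M(q\int u^{p+1})^{-1}u$, and it gives $q\int u^p\dot ug\le M\tilde\EE g$. By \eqref{gid} and $L_-\dot u=qu^q\dot u-u$,
\[
MR'=2\int(V-R)u\dot u=2q\int u^p\dot ug\le2M\tilde\EE g\le-\frac k2MR^2 .
\]
Integrating from $-2$ and using $R<1$, we get $1/R\ge1+\frac k2(\la+2)$. This is \eqref{abound}, because $\frac12(\la+2)=1-R+(1-\de)a$ by \eqref{Ra}.
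\end{proof}

\begin{lemma}\label{lemX}
The function $X:=\de a/R$ is increasing in $\la$, and $M'<0$ wherever $X>1-\de$.
\end{lemma}

\begin{proof}
The function $\Sigma$ is concave, being an infimum of affine functions, and $\Sigma'>0$. So $a=\frac k2\Sigma/\Sigma'$ is increasing. By Lemma \ref{lemR}, $R$ is decreasing. Hence $X$ is increasing.

Take $U=u=\phi_\la$, $\alpha=1$ and $\beta=1/(1-\de)$ in \eqref{dil}, and let $\varphi=\partial_sU_s|_{s=0}$. Then $\varphi$ is even and $\varphi\perp u$. By \eqref{poho},
\[
\langle L\varphi,\varphi\rangle=\frac{d^2}{ds^2}E(U_s)\Big|_{s=0}=4I\Big(1-\frac X{1-\de}\Big).
\]
With $\dot u=\partial_\la\phi_\la$ we have $\langle L\dot u,\varphi\rangle=0$ and $\langle L\dot u,\dot u\rangle=-M'/2$. If $X>1-\de$ and $M'\ge0$, the form of $L$ is nonpositive on the two-dimensional span of $\varphi$ and $\dot u$. This contradicts $e_2>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thminst}}

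\begin{proof}[Proof of Theorem \ref{thminst}]
Define $A_*>0$ by $\frac{3k}2C_{p+1}\mu^{1-q/4}(3A_*)^{3q/4-1}=1$. The condition $\mu<\mu_1$ is equivalent to $\de A_*>\mu$, and on $S_\mu$ the inequality \eqref{GN} becomes
\begin{equation}\label{GN2}
\frac A{A_*}\le\Big(\frac{K_y+K_z}{3A_*}\Big)^{3q/4}.
\end{equation}

\noindent
{\bf Step 1:} $\nu_\mu\ge(1+\de/6)\mu$.

The constraint defining $\nu_\mu$ is $K_y+K_z=3A$. Under it, $A\ge A_*$ by \eqref{GN2}, and $I\ge\mu^2/(3A)$ by Heisenberg's inequality. With $s=\de A/\mu>1$ we get
\[
E=\de A+\frac I2\ge\Big(s+\frac\de{6s}\Big)\mu\ge\Big(1+\frac\de6\Big)\mu .
\]

\noindent
{\bf Step 2:} If $M(\la)=\mu$, then
\begin{equation}\label{GN3}
R^\de>\frac{X^{1-\de}}{X+\de/2}.
\end{equation}

Apply \eqref{GN2} to $\phi_\la(sy,s^{-2}z)$ and optimize over $s>0$. This replaces $K_y+K_z$ by $3(K_y^2K_z/4)^{1/3}$. By \eqref{poho} and $4/q=3-2\de$, the result is $A^{1-\de}A_*^\de\le A+I/2$. Multiply by $\de/I$ and use $\de A_*>\mu$.

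\medskip\noindent
{\bf Step 3:} If $M(\la)=\mu$ and $E(\phi_\la)\ge\nu_\mu$, then $X>1-\de$.

Suppose that $X\le1-\de$. By \eqref{poho} and Step 1,
\begin{equation}\label{high}
R+\de a=R(1+X)\ge1+\frac\de6 ,
\end{equation}
and in particular $R>1/2$. Inserting \eqref{abound} in \eqref{high} gives
\begin{equation}\label{star}
\frac{1-\de}6\le(1-R)\Big(\frac{5-2\de}{2R}-\frac1\de\Big).
\end{equation}
The last factor must be positive, and so $\de>1/5$.

We claim that $R\ge R_0:=\frac12+\frac23\de$. If $X\le(1-\de)/2$, then \eqref{high} gives
\[
R\ge\frac{6+\de}{9-3\de}=R_0+\frac{(1-\de)(3-4\de)}{6(3-\de)} .
\]
Here $R<1$ forces $\de<3/4$, and the claim follows. If $(1-\de)/2\le X\le1-\de$, we use \eqref{GN3}, whose right side is decreasing in $X$ on this interval. It yields
\[
R-1\ge\log R>\frac{(1-\de)\log(1-\de)-\log(1-\de/2)}\de\ge-\frac12+\frac58\de+\frac5{24}\de^2,
\]
since the omitted terms of the power series are positive. As $\de>1/5$, the claim follows again.

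Both factors on the right of \eqref{star} are positive and decreasing in $R$. Hence \eqref{star} also holds with $R_0$ in place of $R$, that is,
\[
\de(1-\de)(3+4\de)-(3-4\de)(11\de-6\de^2-3)\le0 .
\]
But the left side equals $\frac14+\frac74(1-2\de)^2(5-4\de)>0$. This contradiction proves Step 3.

\medskip\noindent
{\bf Step 4:} Conclusion.

If $\la$ is as in Step 3, Lemma \ref{lemX} gives $M'<0$ on $[\la,\infty)$. So $\la$ is the largest root of $M=\mu$, which proves uniqueness, and $\phi_\la$ is unstable by Lemma \ref{lemstab}.

This applies to the mountain pass solution of \cite{JS}. As $M'<0$ at that solution, its mass is less than $\mu^*$, so $u_2$ is defined. Finally, $K_y+K_z-3A$ is positive at $u_1$ by \eqref{poho}, and negative where $E<0$. So it vanishes somewhere on each path in $\Gamma$, and $E(u_2)\ge\nu_\mu$. The two solutions therefore coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thmexact}}\label{subexact}

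\begin{proof}[Proof of Theorem \ref{thmexact}]
By \eqref{Mlim} and Lemma \ref{lemstab}, it suffices to show that $M$ has only one critical point when $p$ is close to $7/3$. Suppose that it has two, for exponents $p_n\downarrow7/3$. Note that $\de\to0$ along this sequence.

At a critical point of $M$ we have $R'=-\de/2$ by \eqref{slope}, hence $kR^2\le\de$ by Lemma \ref{lemR}. By \eqref{Ra},
\[
1\le R\Big(R+\frac{\la+2R}{1-\de}\Big),
\]
so both critical points tend to $+\infty$. Since $R'$ takes the same value at both, Rolle's theorem gives $\la_n\to\infty$ with $R''(\la_n)=0$.

Let $U=\hat\phi_\la$, regarded as a function of $\omega=\la^{-2}$. It is of class $C^2$ with values in $H$, by the implicit function theorem applied to \eqref{resc}. With $\hat R(\omega)=\int VU^2/\int U^2$ we have $R(\la)=\la^{-1}\hat R(\la^{-2})$, and so
\begin{equation}\label{Rpp}
\la^3R''=2\hat R+10\omega\hat R'+4\omega^2\hat R'' .
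\end{equation}
We evaluate everything at $\omega_n=\la_n^{-2}$ and $p_n$. By Lemma \ref{lemcomp}, $U$ converges uniformly to the function $Q$ for $p=7/3$. Hence $-\Delta U+\frac12U\le0$ outside a fixed ball, and $U\le Ce^{-|x|/2}$ uniformly in $n$. In particular $\hat R\to\int VQ^2/\int Q^2>0$.

With $P_n=p_nU^{q_n}$, the derivatives of $U$ in $\omega$ satisfy
\[
\hat L_nU'=-VU,\qquad\hat L_nU''=-2VU'+p_nq_nU^{q_n-1}(U')^2 .
\]
Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and apply Lemma \ref{leminv} to $e^\eta\varphi$, where $\eta=\alpha\langle x\rangle/(1+\varepsilon\langle x\rangle)$. The commutator terms are bounded by $C\alpha\|e^\eta\varphi\|_{H^1}$ and can be absorbed when $\alpha$ is small. Letting $\varepsilon\to0$, we obtain
\[
\|e^{\alpha\langle x\rangle}\varphi\|_{H^1}\le C\|e^{\alpha\langle x\rangle}\hat L_n\varphi\|_2\qquad\text{for }0\le\alpha\le\alpha_0,
\]
with $C$ and $\alpha_0\in(0,1/2)$ independent of $n$. So $e^{\alpha_0\langle x\rangle}U'$ is bounded in $H^1\subset L^4$, and then $e^{\alpha_0\langle x\rangle/2}U''$ is bounded in $H^1$. Thus $\hat R'$ and $\hat R''$ are bounded. By \eqref{Rpp}, $R''(\la_n)>0$ for $n$ large, a contradiction.
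\end{proof}

\begin{remark}\label{rmkopen}
Two questions are left open. First, we expect Theorem \ref{thmexact} to hold for all $7/3<p<5$, as was conjectured for the analogous problem in a ball in \cite{NTV}. By Theorem \ref{thmuniq} and \eqref{slope}, it would suffice to show that $R'=-\de/2$ has a single root. We have proved this only for $p$ near $7/3$. Second, for $\mu\ge\mu_1$ we have not shown that the least energy among all critical points of $E|_{S_\mu}$, including sign-changing ones, is attained at a positive solution.
\end{remark}

\end{document}
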